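\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A plurisubharmonicity principle for elliptic equations \\ on pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a structure condition under which solutions of nonlinear elliptic equations that blow up at the boundary of a pseudoconvex domain are plurisubharmonic. This is a complex counterpart of the convexity principles of Korevaar and Alvarez-Lasry-Lions. The same condition gives a weak Harnack inequality for the eigenvalues of the complex Hessian. We deduce that the Loewner-Nirenberg metric of a domain in $\C^n$ detects pseudoconvexity, and we determine exactly which concave homogeneous complex Hessian equations have solutions that vary plurisubharmonically in pseudoconvex families.
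\end{abstract}

\maketitle

\section{Introduction}

There are two kinds of convexity theorem for an elliptic equation $F(D^2u,Du,u,x)=0$. The macroscopic theorems of Korevaar \cite{Ko}, Kennington \cite{Ke} and Alvarez-Lasry-Lions \cite{ALL} say that a solution on a convex domain, with a boundary condition such as $u=+\infty$, is convex. The microscopic theorems of Caffarelli-Friedman \cite{CF}, Korevaar-Lewis \cite{KL} and Bian-Guan \cite{BG} say that the Hessian of a convex solution has constant rank. Sz\'ekelyhidi-Weinkove \cite{SW} strengthened the latter to a weak Harnack inequality for each eigenvalue. In both cases the essential hypothesis is that $F(A^{-1},p,u,x)$ is convex in $(A,u,x)$ for each fixed $p$.

For the complex Hessian, constant rank theorems were proved by Li \cite{Li}, Guan-Li-Zhang \cite{GLZh} and Han-Ma-Wu \cite{HMW}. They assume that the solution already has the relevant positivity. In the real case this assumption can often be removed by deforming the domain to a ball, but a pseudoconvex domain need not even be homeomorphic to a ball. We are not aware of a macroscopic principle in several complex variables. The closest results concern particular problems. Levenberg-Yamaguchi \cite{LY} and Berndtsson \cite{Be} proved plurisubharmonicity properties of the Robin function, and Guedj-Lu-Zeriahi \cite{GLZe} showed that plurisubharmonic envelopes preserve supersolutions of the complex Monge-Amp\`ere equation.

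In this paper we prove such a principle. The main new feature is that the gradient can no longer be frozen. The gradient of a convex function is constant along a segment on which the function is affine, whereas the gradient of a plurisubharmonic function is only \emph{holomorphic} along a disc on which the function is harmonic.

To state the results, write $Lu=(u_{\bar i j})$ for the complex Hessian and $\partial u=(u_1,\ldots,u_n)$ for the complex gradient, a row vector. For a Hermitian matrix $H$ put $H[\xi]=\xi^*H\xi$. Let $\Omega\subsetneq\C^n$ be open, let $d(z)$ be the distance from $z$ to $\partial\Omega$, and consider
\begin{equation}\label{eqn}
F(Lu,\partial u,u,z)=0 \quad \textrm{on } \Omega.
\end{equation}
Here $F(H,p,r,z)$ is continuous on $\mathrm{Herm}_n\times\C^n\times\R\times\Omega$ and nondecreasing in $H$. Our structure condition is
\begin{equation}\label{structure}
(G,p,h,z)\in GL_n(\C)\times\C^n\times\C\times\Omega\ \mapsto\ F(G^*G,p,\re h,z)\quad\textrm{is plurisubharmonic}.
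\end{equation}

We consider solutions which behave like $-\log d$, in the sense that for some $\beta\in(0,1)$,
\begin{equation}\label{bounds}
\sup_{z\in\Omega}\Big(|u+\log d|+d|Du|+d^2|D^2u|+d^{2+\beta}[D^2u]_{\beta;B_{d(z)/2}(z)}\Big)<\infty .
\end{equation}
We ask that $F$ be uniformly continuous at the same scale, and strictly decreasing in $r$ along the solution:
\begin{gather}
F_z(H,p,s):=F\big(d(z)^{-2}H,\,d(z)^{-1}p,\,s-\log d(z),\,z\big),\ z\in\Omega,\ \textrm{are equicontinuous on bounded sets},\label{equi}\\
\inf_\Omega F(Lu,\partial u,u-s,z)>0\quad\textrm{for each } s>0.\label{proper}
\end{gather}
The last two conditions are automatic for $F=e^{-2r}\Phi(H,p)-1$ when $\Phi(t^2H,tp)=t^2\Phi(H,p)$ for $t>0$.

\begin{theorem}\label{thmmacro}
Let $\Omega$ be pseudoconvex and let $u$ solve \eqref{eqn}. If \eqref{structure}--\eqref{proper} hold, then $u$ is plurisubharmonic.
\end{theorem}

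The operator need not be concave, differentiable or strictly elliptic, and $\Omega$ need not be bounded or smooth. As in the real case, the same structure condition also governs the microscopic theory.

\begin{theorem}\label{thmmicro}
Let $B\subset\C^n$ be the unit ball, let $F\in C^2$ satisfy \eqref{structure}, and let $u\in C^4(\ov B)$ be a plurisubharmonic solution of \eqref{eqn} on $B$ along which $\Lambda^{-1}I\le \partial F/\partial H\le\Lambda I$. Then the eigenvalues $\lambda_1\le\cdots\le\lambda_n$ of $Lu$ satisfy
$$\|\lambda_\ell\|_{L^q(B_{1/2})}\le C\inf_{B_{1/2}}\lambda_\ell,\qquad \ell=1,\ldots,n.$$
The constants $C,q>0$ depend only on $n$, $\Lambda$, $\|u\|_{C^3(B)}$ and a bound for the first two derivatives of $F$ along $u$. In particular $Lu$ has constant rank.
\end{theorem}

Our first application is to the equation
\begin{equation}\label{LN}
\tr Lu+\kappa|\partial u|^2=e^{2u},\qquad \kappa>0.
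\end{equation}
For $w=e^{\kappa u}$ it reads $\Delta w=4\kappa w^{1+2/\kappa}$, so it makes no reference to the complex structure. When $\kappa=n-1$ it says that $e^{2u}|dz|^2$ has constant negative scalar curvature, and its largest solution defines the Loewner-Nirenberg metric of $\Omega$ \cite{LN}.

\begin{theorem}\label{thmLN}
A domain $\Omega\subsetneq\C^n$ is pseudoconvex if and only if \eqref{LN} has a plurisubharmonic solution tending to $+\infty$ at every point of $\partial\Omega$. In that case:
\begin{enumerate}
\item[(i)] There is a largest solution $u$. It is plurisubharmonic, and $\sqrt\kappa/2\le d\,e^u\le\sqrt{n+1+\kappa}$.
\item[(ii)] The vector fields $b-az$, with $b\in\C^n$ and $a\in\C$, whose flow preserves $\Omega$ for all complex times form a vector space $\mathfrak g$. The rank of $Lu$ equals $n-\dim\mathfrak g$ at every point.
\end{enumerate}
\end{theorem}

Thus $u$ is strictly plurisubharmonic unless $\Omega$ is a complex cylinder or a complex cone. In particular, for $n\ge2$ the Loewner-Nirenberg metric provides every bounded pseudoconvex domain with a canonical real analytic, strictly plurisubharmonic exhaustion function.

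Our second application is to fully nonlinear equations, and needs no regularity of the solution. Let
\begin{equation}\label{bellman}
f(H)=\inf_{A\in\mathcal A}\tr(AH),\qquad f(I)>0,
\end{equation}
where $\mathcal A$ is a nonempty set of nonnegative Hermitian matrices. The usual concave homogeneous elliptic operators have this form on their cones of admissible matrices. Let $\Omega\subset\C^k_t\times\C^n_z$, $k\ge0$, be a pseudoconvex domain and let $\varphi$ be a continuous plurisubharmonic function on $\Omega$. On each slice $\Omega_t$ consider
\begin{equation}\label{hess}
f\big(L_zv+\kappa\,(\partial_zv)^*\partial_zv\big)=e^{2(v-\varphi)},\qquad\kappa\ge0.
\end{equation}
A \emph{subsolution} is an upper semicontinuous $v:\Omega_t\to[-\infty,\infty)$ such that any $C^2$ function touching $v$ from above satisfies \eqref{hess} with $\ge$ at the point of contact. The \emph{Perron solution} $u(t,\cdot)$ is the supremum of all subsolutions. We count the constant $-\infty$ as plurisubharmonic.

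\begin{theorem}\label{thmvar}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\log f(G^*G)$ is plurisubharmonic on $GL_n(\C)$.
\item[(ii)] For all $k,\Omega,\varphi,\kappa$ as above, the Perron solution $u(t,z)$ is plurisubharmonic on $\Omega$.
\end{enumerate}
If $f$ is a symmetric function of the eigenvalues, then {\rm(i)} holds if and only if $\log f(e^{x_1},\ldots,e^{x_n})$ is convex on $\R^n$.
\end{theorem}

For $f=\det^{1/n}$ and $\kappa=\varphi=0$, equation \eqref{hess} is the K\"ahler-Einstein equation of Cheng-Yau \cite{CY} and Mok-Yau \cite{MY}. Plurisubharmonicity in $z$ is then built into the equation, and plurisubharmonic variation goes back to Yamaguchi \cite{Ya} for $n=1$ and to Tsuji \cite{Ts} and Choi \cite{Ch} in higher dimensions. Theorem \ref{thmvar} covers $f=\sigma_m^{1/m}$ for every $m$, and so includes $\Delta u=e^{u}$. For $m<n$ the equation itself only asks that $u$ be $m$-subharmonic, so the conclusion has content even when $k=0$. By contrast, the quotients $(\sigma_m/\sigma_\ell)^{1/(m-\ell)}$ with $1\le\ell<m$ satisfy the real condition of \cite{ALL,BG} but violate (i), since $\log f(e^x,1,\ldots,1)$ is nonconstant and bounded above.

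Our macroscopic results do not address finite Dirichlet data. For nonconcave $F$ we do not know whether the derivative bounds in \eqref{bounds} can be removed.

The paper is organized as follows. Section \ref{secprelim} collects the tools. In Section \ref{secdisc} we prove Theorem \ref{thmmacro} by a maximum principle on the space of holomorphic discs. Along an almost extremal disc, the gradient of $u$ and a square root of $Lu$ almost extend holomorphically, so that \eqref{structure} carries the equation from the boundary of the disc to its center. In Section \ref{secdiff} we prove Theorem \ref{thmmicro} by adapting the method of \cite{SW}. Theorems \ref{thmLN} and \ref{thmvar} are proved in Sections \ref{secLN} and \ref{secvar}.

\section{Preliminaries}\label{secprelim}

\subsection{Functions on the disc}
Let $\D$ be the unit disc and $\T$ the unit circle, with arc length normalized to have total mass one. We identify functions in the Hardy spaces $\mathcal H^1,\mathcal H^\infty$ with their boundary values. We will use three classical facts.

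\begin{enumerate}
\item[(a)] If $\rho\ge0$ is bounded on $\T$ and $\log\rho\in L^1(\T)$, there is an \emph{outer} function $\chi\in\mathcal H^\infty$ with $|\chi|=\rho$ almost everywhere and $\chi(0)>0$. In $\D$, the function $\log|\chi|$ is the Poisson integral of $\log\rho$ \cite[Chapter II]{Ga}.
\item[(b)] The distance in $L^1(\T)$ from a function $P$ to $\mathcal H^1$ is the supremum of $|\int_\T Pg|$ over $g\in\mathcal H^\infty$ with $g(0)=0$ and $|g|\le1$ \cite[Chapter IV]{Ga}.
\item[(c)] If $W:\T\to\mathrm{Herm}_n$ is measurable and $\delta I\le W\le KI$ with $\delta>0$, then $W=G^*G$ almost everywhere for a holomorphic map $G:\D\to GL_n(\C)$ with $|G|^2\le K$ and $|G^{-1}|^2\le\delta^{-1}$. This is the Wiener-Masani theorem \cite{WM}. (The inverse is bounded because $\det G$ is outer.)
\end{enumerate}
Here and below matrices carry the operator norm. We need a version of (b) with bounded approximants.

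\begin{proposition}\label{propapprox}
Let $P_j:\T\to\C$ be measurable with $|P_j|\le K$. Suppose that $|\int_\T P_jg|\le\ve_j$ for all $g\in\mathcal H^\infty$ with $g(0)=0$ and $|g|\le1$, where $\ve_j\to0$. Then there are $\tilde P_j\in\mathcal H^\infty$ with $|\tilde P_j|\le K$ and $\int_\T|P_j-\tilde P_j|\to0$.
\end{proposition}

\begin{proof}
By (b) there are $Q_j\in\mathcal H^1$ with $\int_\T|P_j-Q_j|\to0$. Let $\chi_j$ be the outer function with modulus $\min(1,K/|Q_j|)$. Then
$$0\le-\log\chi_j(0)=\int_\T\log^+\frac{|Q_j|}K\le\frac1K\int_\T|Q_j-P_j|\to0,$$
and so $\int_\T|1-\chi_j|^2\le2-2\chi_j(0)\to0$. The function $\tilde P_j=\chi_jQ_j$ lies in $\mathcal H^1$ and is bounded by $K$ on $\T$, hence on $\D$. Finally $|\tilde P_j-P_j|\le|Q_j-P_j|+K|1-\chi_j|$ on $\T$.
\end{proof}

\subsection{The structure condition}

\begin{proposition}\label{propstructure}
Let $f$ be a positive, continuous, nondecreasing function on positive definite Hermitian $n\times n$ matrices.
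\begin{enumerate}
\item[(i)] If $\log f(G^*G)$ is plurisubharmonic on $GL_n(\C)$, then it is plurisubharmonic on the set of injective $m\times n$ matrices, for every $m\ge n$.
\item[(ii)] If $f$ is a symmetric function of the eigenvalues, then $\log f(G^*G)$ is plurisubharmonic if and only if $g(x)=\log f(e^{x_1},\ldots,e^{x_n})$ is convex.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let $G(\zeta)$ be a holomorphic family of injective matrices. After multiplying on the left by a constant unitary matrix, we may assume that the last $m-n$ rows of $G(0)$ vanish. Let $G_1$ consist of the first $n$ rows. Then $\log f(G^*G)\ge\log f(G_1^*G_1)$ near $\zeta=0$, with equality at $0$. The right side is subharmonic, so the left side satisfies the sub-mean value inequality on small circles about $0$.

For (ii), restricting to diagonal matrices shows that convexity is necessary. Conversely, let $x_1\ge\cdots\ge x_n$ be the logarithms of the eigenvalues of $G^*G$. Each partial sum $x_1+\cdots+x_j=\log|\wedge^jG|^2$ is plurisubharmonic. If $g$ is convex, then since it is symmetric and nondecreasing, on ordered vectors it is a supremum of functions $b+\sum a_ix_i$ with $a_1\ge\cdots\ge a_n\ge0$. Up to a constant, each of these is a nonnegative combination of partial sums.
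\end{proof}

\subsection{The weak Harnack inequality}
A function is \emph{semi-concave} if it becomes concave after subtracting a multiple of $|x|^2$. By Alexandrov's theorem it then has a second order Taylor expansion almost everywhere. We use the Krylov-Safonov estimate in the following form \cite[Proposition 2.3]{SW}.

\begin{proposition}\label{propharnack}
Let $v\ge0$ be semi-concave on the unit ball, with $a^{ij}v_{ij}\le Kv$ almost everywhere for measurable uniformly elliptic coefficients $a^{ij}$. Then $\|v\|_{L^q(B_{1/2})}\le C\inf_{B_{1/2}}v$, where $C,q>0$ depend only on the dimension, the ellipticity constants and $K$.
\end{proposition}

\section{Proof of Theorem \ref{thmmacro}}\label{secdisc}

By a \emph{disc} we mean a holomorphic map $\gamma:\D\to\Omega$ whose image is relatively compact in $\Omega$. Define
$$J(\gamma)=u(\gamma(0))-\int_\T u\circ\gamma,\qquad m=\sup_\gamma J(\gamma).$$
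It is enough to show that $m\le0$. The functional $J$ replaces the concavity function of Korevaar \cite{Ko}. The use of arbitrary discs is suggested by Poletsky's theory of envelopes \cite{Po}. The holomorphic extension of a gradient along an extremal disc is familiar from the work of Lempert \cite{Le}, and the role of matrix factorization from complex interpolation \cite{CS}.

Given a disc $\gamma$, let $\Theta$ be the outer function with $|\Theta|=d\circ\gamma$ on $\T$. Both $\Theta$ and $1/\Theta$ are bounded. Since $\Omega$ is pseudoconvex, $-\log d$ is plurisubharmonic by Oka's lemma \cite[Theorem 2.6.7]{Ho}. Therefore
\begin{equation}\label{oka}
|\Theta|\le d\circ\gamma\quad\textrm{on }\D.
\end{equation}
This is the only use of pseudoconvexity. Put $\theta=\Theta(0)/d(\gamma(0))\in(0,1]$ and $C_0=\sup|u+\log d|$. Then
\begin{equation}\label{Jbound}
J(\gamma)\le2C_0+\log\theta,
\end{equation}
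so $m$ is finite.

Suppose that $m>0$, and take a sequence of discs $\gamma=\gamma_j$ with $0<J(\gamma_j)\to m$. We drop the index $j$, and write $o(1)$ for quantities tending to zero as $j\to\infty$. Let $z_0=\gamma(0)$. By \eqref{Jbound},
\begin{equation}\label{theta}
e^{-2C_0}\le\theta\le1.
\end{equation}
Define, on $\T$ and at the center respectively,
$$P=\Theta\,\partial u\circ\gamma,\quad H=|\Theta|^2Lu\circ\gamma,\qquad P_0=\Theta(0)\,\partial u(z_0),\quad H_0=\Theta(0)^2Lu(z_0).$$
By \eqref{bounds} and \eqref{oka}, these are bounded by a constant $K$ independent of $j$.

\begin{lemma}\label{lemvar}
There is a sequence $\ve=\ve_j\to0$ such that every holomorphic $g:\D\to\C^n$ with $|g|\le1$ satisfies
\begin{equation}\label{var}
\Big|P_0g(0)-\int_\T Pg\Big|\le\ve,\qquad H_0[g(0)]\le\int_\T H[g]+\ve.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{oka}, $\gamma+t\Theta g$ is a disc for every $t\in\C$ with $|t|<1/2$. Apply Taylor's formula at the center and at the boundary points. By \eqref{bounds},
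$$m\ge J(\gamma+t\Theta g)=J(\gamma)+2\re(ta)+\re(t^2b)+|t|^2c+O(|t|^{2+\beta}),$$
where
$$a=P_0g(0)-\int_\T Pg,\qquad c=H_0[g(0)]-\int_\T H[g].$$
The numbers $b,c$ and the constant in the error term are bounded independently of $j$ and $g$. Fix $|t|=\tau$. Choosing the argument of $t$ suitably gives $|a|\le(m-J(\gamma))/\tau+C\tau$. Averaging over the argument gives $c\le(m-J(\gamma))/\tau^2+C\tau^\beta$. Now let $\tau=\tau_j\to0$ so slowly that $(m-J(\gamma_j))/\tau_j^2\to0$.
\end{proof}

Write $H=H_+-H_-$ for the decomposition into positive and negative parts.

\begin{lemma}\label{lemext}
There are uniformly bounded holomorphic maps $\tilde P:\D\to\C^n$ such that
$$\int_\T|P-\tilde P|+|P_0-\tilde P(0)|+\int_\T|H_-|=o(1).$$
\end{lemma}

\begin{proof}
The first inequality of \eqref{var}, for $g(0)=0$, lets us apply Proposition \ref{propapprox} to each component of $P$. This gives $\tilde P$. The same inequality for constant $g$ shows that $P_0=\int_\T P+o(1)=\tilde P(0)+o(1)$.

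Next fix a unit vector $\xi$ and $\eta\in(0,1)$. Let $\chi$ be the outer function with modulus $1$ where $H[\xi]<0$ and modulus $\eta$ elsewhere. Take $g(\zeta)=\zeta\chi(\zeta)\xi$ in the second inequality of \eqref{var} and let $\eta\to0$. We obtain
$$\int_\T\max(-H[\xi],0)\le\ve.$$
If $\xi_1,\ldots,\xi_N$ is an $\eta$-net in the unit sphere, then $|H_-|\le\sum_i\max(-H[\xi_i],0)+2K\eta$. Hence $\limsup\int_\T|H_-|\le2K\eta$ for every $\eta$.
\end{proof}

Now fix $\delta\in(0,1)$. By the Wiener-Masani theorem, $H_++\delta I=G^*G$ on $\T$, where $G:\D\to GL_n(\C)$ is holomorphic, $|G|^2\le K+1$ and $|G^{-1}|^2\le\delta^{-1}$. For a unit vector $\xi$, the map $g=G^{-1}G(0)\xi$ has $g(0)=\xi$ and $|g|^2\le(K+1)/\delta$. On $\T$ it satisfies
$$H[g]\le|Gg|^2=|G(0)\xi|^2.$$
Applying \eqref{var} to a multiple of $g$, we find
\begin{equation}\label{center}
H_0\le G(0)^*G(0)+\frac{(K+1)\ve}{\delta}\,I.
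\end{equation}

Let $h$ be a holomorphic function whose real part is the Poisson integral of $u\circ\gamma$. By the structure condition \eqref{structure},
$$\Psi=F\big((G/\Theta)^*(G/\Theta),\ \tilde P/\Theta,\ \re h,\ \gamma\big)$$
is subharmonic on $\D$. For each $j$ the arguments of $F$ remain in a compact set, so $\Psi$ is bounded and
\begin{equation}\label{submean}
\Psi(0)\le\int_\T\Psi.
\end{equation}

We estimate both sides using the rescaled operators $F_z$. All of their arguments below lie in a fixed ball, independent of $j$ and $\delta$ once $j$ is large. By \eqref{equi}, the $F_z$ have a common concave modulus of continuity $\mu$ on this ball.

On $\T$ we have $|\Theta|=d\circ\gamma$. Put $s=(u+\log d)\circ\gamma$ and $\sigma=|\Theta|/\Theta$. Then almost everywhere on $\T$,
$$\Psi=F_\gamma(H_++\delta I,\sigma\tilde P,s),\qquad F_\gamma(H,\sigma P,s)=0,$$
the second identity being the equation \eqref{eqn}. By Jensen's inequality and Lemma \ref{lemext},
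$$\int_\T\Psi\le\int_\T\mu\big(\delta+|H_-|+|P-\tilde P|\big)\le\mu(\delta)+o(1).$$
At the center, $\re h(0)=u(z_0)-J(\gamma)=u(z_0)-m+o(1)$. Using \eqref{theta}, \eqref{center}, Lemma \ref{lemext} and the monotonicity of $F$ in $H$, we get
\[
\begin{split}
\Psi(0)={}&F_{z_0}\big(\theta^{-2}G(0)^*G(0),\ \theta^{-1}\tilde P(0),\ \re h(0)+\log d(z_0)\big)\\
\ge{}&F_{z_0}\big(\theta^{-2}H_0,\ \theta^{-1}P_0,\ u(z_0)-m+\log d(z_0)\big)-o(1)\\
={}&F\big(Lu(z_0),\partial u(z_0),u(z_0)-m,z_0\big)-o(1).
\end{split}
\]
Insert these two estimates in \eqref{submean}, let $j\to\infty$, and then let $\delta\to0$. The result is
$$\inf_\Omega F(Lu,\partial u,u-m,z)\le0,$$
which contradicts \eqref{proper}. This proves Theorem \ref{thmmacro}.

\section{A differential inequality}\label{secdiff}

In this section we prove Theorem \ref{thmmicro}. The quantities $Q_k$ and $R$ below, and the way they are used, come from \cite{SW}. The new step is Lemma \ref{lemstructure}, where \eqref{structure} replaces the Bian-Guan condition.

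We now write $H=Lu$ and $A=\partial F/\partial H$, and set
$$\mathcal Fv=\tr(A\,Lv),\qquad|\partial v|_A^2=\partial v\,A\,(\partial v)^*.$$
The sum $S_m=\lambda_1+\cdots+\lambda_m$ is the minimum of the traces of $H$ on complex $m$-planes. These traces are uniformly bounded in $C^2(\ov B)$, so $S_m$ is semi-concave. We compute at a point $z_0$ where every $S_m$ has a second order expansion, in unitary coordinates such that $H(z_0)=\mathrm{diag}(\lambda_1,\ldots,\lambda_n)$. A primed sum omits pairs of indices whose eigenvalues are equal.

\begin{lemma}\label{lemeig}
At $z_0$ we have $D\lambda_\al=DH_{\al\al}$, and $DH_{\al i}=0$ whenever $\al\ne i$ and $\lambda_\al=\lambda_i$. Moreover,
\begin{equation}\label{second}
\mathcal FS_m\le\sum_{\al\le m}\mathcal FH_{\al\al}-\sideset{}{'}\sum_{\al\le m<i}\frac{|\partial H_{i\al}|_A^2+|\partial H_{\al i}|_A^2}{\lambda_i-\lambda_\al}.
\end{equation}
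\end{lemma}

\begin{proof}
For $\al\le m<i$ put $T_{i\al}(z)=-H_{i\al}(z)/(\lambda_i-\lambda_\al)$, with the eigenvalues frozen at $z_0$, and put $T_{i\al}=0$ if they are equal. The trace of $H(z)$ on the span of the vectors $e_\al+\sum_iT_{i\al}(z)e_i$ is
$$\sum_{\al\le m}H_{\al\al}(z)-\sideset{}{'}\sum_{\al\le m<i}\frac{|H_{i\al}(z)|^2}{\lambda_i-\lambda_\al}+O(|z-z_0|^3).$$
This function touches $S_m$ from above at $z_0$, which gives \eqref{second} and $D\lambda_\al=DH_{\al\al}$. If $\lambda_\al=\lambda_i$, the last identity remains true with $e_\al$ replaced by any unit vector in the span of $e_\al$ and $e_i$. Polarization gives $DH_{\al i}=0$.
\end{proof}

\begin{lemma}\label{lemstructure}
For $\al\le k\le n$ we have at $z_0$,
$$\mathcal FH_{\al\al}\le\sideset{}{'}\sum_{i>k}\frac{|\partial H_{i\al}|_A^2}{\lambda_i}+C\lambda_\al+C\sum_{i\le k}|DH_{i\al}|.$$
\end{lemma}

\begin{proof}
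Regard $Y=(H,\partial u,u,z)$ as a map into a real vector space. Let $\mathcal B$ be the Hermitian form on its complexification defined by the real Hessian of $F$ at $Y(z_0)$. Applying $\partial_\al\partial_{\bar\al}$ to $F(Y)=0$ gives
\begin{equation}\label{twice}
0=\mathcal FH_{\al\al}+\mathcal B(\partial_\al Y)+O(|DH_{\al\al}|+\lambda_\al).
\end{equation}
Let $G'$ be the matrix whose $i$th row is $\lambda_i^{-1/2}\partial H_{i\al}$ when $i>k$ and $\lambda_i>\lambda_\al$, and whose other rows vanish. With all coefficients evaluated at $z_0$, put
$$G(\zeta)=H^{1/2}+\zeta G',\qquad\tilde Y(\zeta)=\big(G^*G,\ \partial u+\zeta\,\partial u_\al,\ \re(u+2\zeta u_\al),\ z_0+\zeta e_\al\big).$$
By continuity, \eqref{structure} extends to singular matrices $G$. Hence $F(\tilde Y)$ is subharmonic, and at $\zeta=0$,
\begin{equation}\label{levi}
0\le\sideset{}{'}\sum_{i>k}\frac{|\partial H_{i\al}|_A^2}{\lambda_i}+\mathcal B(\partial_\zeta\tilde Y).
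\end{equation}
The $i$th row of $\partial_\al H$ is $\partial H_{i\al}$. By Lemma \ref{lemeig}, for every $i>k$ it agrees with the $i$th row of $\partial_\zeta(G^*G)=H^{1/2}G'$. Apart from the rows $i\le k$, the only difference between $\partial_\al Y$ and $\partial_\zeta\tilde Y$ comes from $\partial_\al\ov{u_i}=\lambda_\al\delta_{i\al}$. Both vectors are bounded in terms of $\|u\|_{C^3}$, so
$$|\mathcal B(\partial_\al Y)-\mathcal B(\partial_\zeta\tilde Y)|\le C\lambda_\al+C\sum_{i\le k}|DH_{i\al}|.$$
The lemma follows from \eqref{twice} and \eqref{levi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmicro}]
Let $Q_k=S_1+\cdots+S_k$. Sum \eqref{second} over $m\le k$ and apply Lemma \ref{lemstructure}. Since $\lambda_i-\lambda_\al\le\lambda_i$, the terms with $i>k$ have nonpositive sum. Each pair $\al<i\le k$ occurs at least once in the remaining terms. Thus
\[
\begin{split}
\mathcal FQ_k\le{}&CQ_k+C\sum_{\al,i\le k}|DH_{i\al}|-c\sideset{}{'}\sum_{\al<i\le k}\frac{|DH_{i\al}|^2}{\lambda_i-\lambda_\al}\\
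\le{}&CQ_k+C\sum_{\al\le k}|D\lambda_\al|\ \le\ CQ_k+C\sum_{i\le k}|DQ_i|.
\end{split}
\]
Here we used Lemma \ref{lemeig}, Young's inequality, and the fact that $\lambda_\al$ is a linear combination of $Q_1,\ldots,Q_\al$.

For $\ve>0$, the function $R=\sum_{k\le\ell}(Q_k+\ve)^{1/2}$ is semi-concave. Since $Q_i\le Q_k$ for $i\le k$, almost everywhere we have
$$\mathcal FR\le CR+\sum_{k\le\ell}\left(\frac{C|DQ_k|}{(Q_k+\ve)^{1/2}}-\frac{c|DQ_k|^2}{(Q_k+\ve)^{3/2}}\right)\le CR,$$
with constants independent of $\ve$. Apply Proposition \ref{propharnack} and let $\ve\to0$. The limit of $R^2$ is comparable to $\lambda_\ell$, which gives the stated inequality. Applied on small balls, it shows that the closed set $\{\lambda_\ell=0\}$ is open. Hence the rank is constant.
\end{proof}

\section{Proof of Theorem \ref{thmLN}}\label{secLN}

If $u$ is plurisubharmonic and tends to $+\infty$ on $\partial\Omega$, then $\max(u,0)+|z|^2$ is a plurisubharmonic exhaustion function, so $\Omega$ is pseudoconvex. Assume from now on that $\Omega$ is pseudoconvex.

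\subsection{Proof of (i)}
Let $M=\sqrt{n+1+\kappa}$. A direct computation shows that
$$\log\frac{MR}{R^2-|z-z_0|^2}$$
is a supersolution of \eqref{LN} on $B_R(z_0)$. By comparison, any solution on a ball $B_R(z_0)$ satisfies $e^{u(z_0)}\le M/R$.

For the lower bound, $v=-\log d$ is subharmonic by Oka's lemma. It is locally Lipschitz, with $|Dv|=e^v$ almost everywhere. Hence $\Delta e^{\kappa v}\ge\kappa^2e^{(\kappa+2)v}$ in the sense of distributions. This says that $\underline w=(\sqrt\kappa/(2d))^\kappa$ is a weak subsolution of
\begin{equation}\label{w}
\Delta w=4\kappa w^{1+2/\kappa}.
\end{equation}
Solve \eqref{w} with boundary values $\underline w$ on a sequence of smooth bounded domains exhausting $\Omega$. The solutions lie above $\underline w$ and are locally uniformly bounded. A subsequence converges to a solution $w=e^{\kappa u}$ with $\sqrt\kappa/2\le d\,e^u\le M$.

The rescaled functions $u(z_0+d(z_0)\,\cdot\,)+\log d(z_0)$ solve \eqref{LN} and are uniformly bounded on $B_{3/4}$. Interior estimates for \eqref{w} therefore give \eqref{bounds}. Take $F=e^{-2r}(\tr H+\kappa|p|^2)-1$. Then \eqref{equi} and \eqref{proper} hold, and
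$$F(G^*G,p,\re h)=\sum_{i,j}|e^{-h}G_{ij}|^2+\kappa|e^{-h}p|^2-1$$
is plurisubharmonic. By Theorem \ref{thmmacro}, $u$ is plurisubharmonic.

If $u'$ is another solution, then $s=\sup(u'-u)$ is finite by the bounds above. Rescale both solutions about a sequence of points where the supremum is approached. In the limit we obtain solutions $w'_\infty\le e^{\kappa s}w_\infty$ of \eqref{w}, with $w_\infty>0$ and with equality at the origin. Comparing Laplacians there gives $s\le0$. So $u$ is the largest solution.

\subsection{Proof of (ii)}
Write $H=Lu$ and $p=\partial u$. By Theorem \ref{thmmicro}, $\mathcal K=\ker H$ is a smooth bundle, of rank $k$ say. At a given point choose unitary coordinates in which $H$ is diagonal and $\mathcal K$ is spanned by $e_1,\ldots,e_k$. Since the rank is constant, the Schur complement of the block $(H_{ij})_{i,j>k}$ vanishes identically nearby. So for $\al,\al'\le k$ we have, at the given point,
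$$DH_{\al\al'}=0,\qquad\tr LH_{\al\al}=\sum_{i>k}\frac{|\partial H_{i\al}|^2+|\partial H_{\al i}|^2}{\lambda_i}.$$
Put $a=2u_\al$. Applying $\partial_\al$ and $\partial_\al\partial_{\bar\al}$ to \eqref{LN} gives
$$\sum_{i>k}\partial_iH_{i\al}+\kappa(\partial_\al p)p^*=ae^{2u},\qquad\tr LH_{\al\al}+\kappa|\partial_\al p|^2=|a|^2e^{2u}.$$
Together with \eqref{LN} itself, these identities imply
$$\sum_{i>k}\frac{|\partial H_{i\al}-a\lambda_ie_i^*|^2+|\partial H_{\al i}|^2}{\lambda_i}+\kappa|\partial_\al p-ap|^2=(1-2+1)|a|^2e^{2u}=0.$$
Every term on the left must vanish. In invariant form, any local section $X$ of $\mathcal K$ satisfies
$$(\mathrm dH)X=aH\,\mathrm dz,\qquad(\mathrm dp)X=a\,p\,\mathrm dz,\qquad\textrm{where }a=2pX.$$
Differentiating $HX=0$ and $a=2pX$, we see that $\omega=\mathrm dX+a\,\mathrm dz$ takes values in $\mathcal K$ and that $\mathrm da=2p\omega$.

Consider the rank $k$ subbundle of $\Omega\times\C^{n+1}$ with fibers
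$$\hat{\mathcal K}_z=\{(X+az,\ a)\ |\ X\in\mathcal K_z,\ a=2pX\}.$$
It is closed under differentiation, because
$$\mathrm d(X+az,\ a)=(\omega+2(p\omega)z,\ 2p\omega).$$
Hence $\hat{\mathcal K}_z=\hat{\mathcal K}$ is a fixed subspace of $\C^{n+1}$. It remains to show that $(b,a)\in\hat{\mathcal K}$ if and only if the flow $\phi_\tau$ of $X=b-az$ preserves $\Omega$ for all $\tau\in\C$.

If $(b,a)\in\hat{\mathcal K}$, then $2pX=a$ on $\Omega$. Along any ray in the $\tau$-plane we therefore have
\begin{equation}\label{flow}
u(\phi_\tau(z))=u(z)+\re(a\tau)
\end{equation}
for as long as the trajectory stays in $\Omega$. Since $u\to+\infty$ on $\partial\Omega$, the trajectory never leaves. Conversely, suppose that every $\phi_\tau$ preserves $\Omega$. Then $u\circ\phi_\tau-\re(a\tau)$ solves \eqref{LN}, and the maximality of $u$, applied for $\pm\tau$, gives \eqref{flow}. Differentiating in $\tau$ gives $2pX=a$ and $H[X]=0$. As $H\ge0$, the field $X$ lies in $\mathcal K$, and so $(b,a)\in\hat{\mathcal K}$. This proves Theorem \ref{thmLN}.

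\section{Proof of Theorem \ref{thmvar}}\label{secvar}

The last assertion of the theorem is Proposition \ref{propstructure}(ii).

\subsection{Sufficiency}
Assume (i). We regard \eqref{hess} as a degenerate equation on the total space and approximate it by uniformly elliptic equations. In this subsection $L$ and $\partial$ refer to all the variables $(t,z)$.

For $H\in\mathrm{Herm}_{k+n}$, let $\hat f(H)$ be the value of $f$ on the block of $H$ corresponding to $z$. Then $\hat f$ again has the form \eqref{bellman}, for a set of matrices $\hat{\mathcal A}$. It satisfies (i), by Proposition \ref{propstructure}(i) applied to the last $n$ columns of $G$. For $\delta\in(0,1]$ define
$$f_\delta(H)=\inf\big\{\tr(AH)+\delta\tr A\,\tr H\ \big|\ A\in\hat{\mathcal A},\ \tr A\le3f(I)/\delta\big\}.$$
Since $\tr A\ge f(I)$ for all $A\in\hat{\mathcal A}$, this operator is uniformly elliptic. It is also concave and homogeneous. For $H\ge0$ with $H\neq 0$, the matrices with $\tr A>3f(I)/\delta$ give values larger than $3f(I)\tr H$, whereas $\hat f(H+\delta(\tr H)I)\le2f(I)\tr H$. Discarding them has no effect, so
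\begin{equation}\label{fdelta}
f_\delta(H)=\hat f\big(H+\delta(\tr H)I\big)\quad\textrm{for }H\ge0.
\end{equation}

\begin{lemma}\label{lemapprox}
Let $U=\{\varrho>0\}\subset\C^{k+n}$ be bounded, where $-\varrho$ is smooth and strictly plurisubharmonic near $\ov U$ and $D\varrho\ne0$ on $\partial U$. Let $\psi$ be smooth and plurisubharmonic near $\ov U$. Then
\begin{equation}\label{approx}
f_\delta\big(Lv+\kappa(\partial v)^*\partial v\big)=e^{2(v-\psi)}
\end{equation}
has a plurisubharmonic solution $v\in C^2(U)$ tending to $+\infty$ on $\partial U$.
\end{lemma}

\begin{proof}
For $v=-\log\varrho$, the matrix $Lv+\kappa(\partial v)^*\partial v$ is positive and its trace is comparable to $\varrho^{-2}$. So for large $C$, the functions $-\log\varrho-C$ and $-\log\varrho+C$ are a subsolution and a supersolution of \eqref{approx}. If $\kappa>0$, the substitution $w=e^{\kappa v}$ turns \eqref{approx} into
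$$f_\delta(Lw)=\kappa e^{-2\psi}w^{1+2/\kappa}.$$
Thus for every $\kappa\ge0$ we have a concave uniformly elliptic equation without gradient terms, whose right side increases with the unknown. For small $s>0$, solve the Dirichlet problem on $\{\varrho>s\}$ with the subsolution as boundary data, by Perron's method \cite{CIL}. The solutions lie between the two barriers. By the interior estimates of Krylov-Safonov, Evans-Krylov and Caffarelli \cite[Chapters 4, 6, 8]{CC}, a subsequence converges as $s\to0$ to a classical solution $v$ with $|v+\log\varrho|\le C$. The same estimates, applied after rescaling as in Section \ref{secLN}, give \eqref{bounds} on $U$.

Take $F=e^{2(\psi-r)}f_\delta(H+\kappa p^*p)-1$. Conditions \eqref{equi} and \eqref{proper} are immediate. By \eqref{fdelta},
$$f_\delta(G^*G+\kappa p^*p)=\hat f(\hat G^*\hat G),$$
where $\hat G$ is formed by stacking $G$, the row $\sqrt\kappa\,p$, and the matrices $\sqrt\delta\,xI$ as $x$ runs over the entries of $G$ and $\sqrt\kappa\,p$. The matrix $\hat G$ is injective and depends linearly on $(G,p)$. So Proposition \ref{propstructure}(i) gives \eqref{structure}, and Theorem \ref{thmmacro} shows that $v$ is plurisubharmonic.
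\end{proof}

Exhaust $\Omega$ by sets $U_1\subset\subset U_2\subset\subset\cdots$ as in the lemma, namely regular sublevel sets of a smooth strictly plurisubharmonic exhaustion function. By mollification, choose smooth plurisubharmonic functions $\varphi_j$ near $\ov{U_j}$ which decrease to $\varphi$, locally uniformly. Let $u_j$ be given by Lemma \ref{lemapprox} on $U_j$, with $\psi=\varphi_j$ and $\delta=j^{-3}$.

Evaluating the two equations at an interior maximum of $u_{j+1}-u_j$, and using \eqref{fdelta}, we see that $u_{j+1}\le u_j$ on $U_j$. Hence $u_\infty=\lim u_j$ is plurisubharmonic on $\Omega$. We claim that it is the Perron solution.

Since $u_j$ is plurisubharmonic, \eqref{fdelta} gives
$$f\big(L_zu_j+\kappa(\partial_zu_j)^*\partial_zu_j\big)\le e^{2(u_j-\varphi)}.$$
Let $v$ be a subsolution on $\Omega_t$. If $v-u_j(t,\cdot)$ were positive somewhere on the slice of $U_j$, it would have a positive interior maximum, contradicting the last inequality. Thus $v\le u_\infty(t,\cdot)$.

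It remains to see that each $u_\infty(t_0,\cdot)$ is itself a subsolution. Suppose that $\eta(z)$ touches it from above at $z_0$. After adding $|z-z_0|^4$ to $\eta$, we may assume that the contact is strict. On a small closed ball about $(t_0,z_0)$, the continuous functions
$$u_j(t,z)-\eta(z)-j|t-t_0|^2$$
decrease to a function whose maximum is $0$, attained only at $(t_0,z_0)$. So their maximum values are nonnegative, and their maximum points $(t_j,z_j)$ converge to $(t_0,z_0)$. At $(t_j,z_j)$ we have
$$u_j\ge\eta,\qquad\partial_zu_j=\partial_z\eta,\qquad L_zu_j\le L_z\eta,\qquad\tr Lu_j+\kappa|\partial u_j|^2\le Cj^2.$$
By \eqref{fdelta} and \eqref{approx}, at this point
$$e^{2(\eta-\varphi_j)}\le f\big(L_z\eta+\kappa(\partial_z\eta)^*\partial_z\eta+Cj^{-1}I\big).$$
As an infimum of linear functions, $f$ is upper semicontinuous. Letting $j\to\infty$ gives the subsolution inequality at $z_0$. This proves the claim, and hence (ii).

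\subsection{Necessity}
Assume (ii), and let $G:\D\to GL_n(\C)$ be holomorphic. Take $\Omega=\D\times\C^n$, $\kappa=0$ and $\varphi(t,z)=|G(t)z|^2$. The function
$$u_0=\varphi+\tfrac12\log f\big(G(t)^*G(t)\big)$$
solves \eqref{hess} on every slice. We check that it is the Perron solution. Fix $t$ and $R>0$. On the ellipsoid where $s=1-|Gz|^2/R^2$ is positive, put
$$u_R=u_0-\log s+\tfrac12\log(1+R^{-2}).$$
Then
$$L_zu_R\le(1+R^{-2}s^{-2})\,G^*G\le(1+R^{-2})s^{-2}\,G^*G,$$
and so $f(L_zu_R)\le e^{2(u_R-\varphi)}$. Since $u_R$ tends to $+\infty$ on the boundary of the ellipsoid, it lies above every subsolution. Letting $R\to\infty$ shows that $u_0$ is the Perron solution.

By (ii), the function $2u_0(t,0)=\log f(G(t)^*G(t))$ is subharmonic in $t$. As $G$ was arbitrary, (i) follows, and Theorem \ref{thmvar} is proved.

\end{document}
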